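\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact limits on entanglement, squeezing and the critical gap in the finite size Dicke Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ two-level atoms coupled to a parametrically pumped field mode, counter-rotating terms included, and prove inequalities that hold for every $N$ and all frequencies.
Every pair of atoms is entangled in the ground state at every nonzero coupling, with an explicit lower bound on the concurrence.
The field and spin squeezing parameters satisfy $f^2+\zeta^2>1$ at all couplings and temperatures, and this inequality describes the attainable region of simultaneous squeezing exactly, up to closure.
The gap is determined within universal constants up to and including the critical coupling, by one formula that covers both the Dicke and the Rabi limits, and it is exponentially small in $N$ beyond that coupling.
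\end{abstract}

\maketitle

\section{Introduction}

Atoms that share one mode of the electromagnetic field are among the simplest systems in which light and matter behave collectively \cite{Dicke}. An infinite ensemble becomes super-radiant above a critical coupling \cite{HeppLieb}. A sum rule forbids this for ordinary charges in a cavity \cite{NoGo}, but driven systems avoid the restriction \cite{Driven}. Since any such system is finite, one would like to know which features of the transition can be guaranteed for a given number of atoms.

Rodr\'{\i}guez-Lara and Lee \cite{RL} posed this question for an ensemble inside a degenerate parametric medium,
\begin{equation}\label{eq:H}
H=\omega_f a^\dagger a+\omega_aJ_z+\frac{\lambda}{\sqrt N}(a+a^\dagger)(J_++J_-)+\kappa(a+a^\dagger)^2 .
\end{equation}
Here $\hbar=1$, $J_\alpha=\frac12\sum_i\sigma_\alpha^{(i)}$, $J_\pm=J_x\pm iJ_y$, and we take $\omega_f$, $\omega_a$, $\lambda$ and $\omega_f+4\kappa$ positive. From approximations at weak and at strong coupling they obtained two separable ground states and two critical couplings, the second being
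\begin{equation}
\lambda_c=\tfrac12\sqrt{\omega_a(\omega_f+4\kappa)} .
\end{equation}
In between, their numerical results for $2\le N\le6$ showed pairwise entanglement, together with squeezing of both the field and the atoms.

Most other work relies on expansions or on numerics. The Holstein--Primakoff method gives the squeezing and the concurrence of the infinite ensemble \cite{EB,LEB}, as well as perfect squeezing of a hybrid quadrature at $\lambda_c$ \cite{Hayashida}; thermal effects are treated in Refs.~\cite{Thermal}. The critical exponent $1/3$ was obtained from series expansions \cite{VD} and from effective quartic oscillators \cite{Liberti}, also for one atom and a slow field, the Rabi limit \cite{Hwang}. Exponential closing of the gap was obtained perturbatively at strong coupling \cite{Imai}. Exact results are fewer. The ground state of the Rabi model has no level crossing \cite{HH}, and Unanyan, Fleischhauer and Vitanov have bounded its critical photon number from both sides \cite{UFV}. Brorsen has shown with sum rules that dipole coupling always squeezes a cavity mode in the ground state \cite{Brorsen}, and Kosior, Mihailescu and Gietka have expressed spin squeezing through moments of the excitation spectrum \cite{KMG}. We know of no proof that the atoms of Eq.~\eqref{eq:H} stay pairwise entangled, of no limit on their squeezing jointly with the field, and of no bound on the critical gap that is uniform in $N$ and in the frequencies.

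This work supplies these three results. To state them, let
\begin{equation}
\omega=\sqrt{\omega_f(\omega_f+4\kappa)},\quad
\Omega=\sqrt{\omega^2+\omega_a^2},\quad
r=\frac{\lambda^2}{\lambda_c^2},\quad
h=\frac{\omega}{N\Omega},\quad
\varepsilon_0=\frac{\omega\omega_a}{\Omega},
\end{equation}
and, with $Y=i(a^\dagger-a)$,
\begin{equation}
f=\frac{\omega_f}{\omega}\av{Y^2},\qquad
m=-\frac2N\av{J_z},\qquad
\zeta=\frac{2\av{J_y^2}}{|\av{J_z}|}.
\end{equation}
All three equal one in the uncoupled ground state, so $f$ measures the squeezing that the atoms add to that of the pump. The spin squeezing parameters of Kitagawa and Ueda and of Wineland \textit{et al.} \cite{Squeezing}, taken along $y$, are $m\zeta$ and $\zeta/m\ge\zeta$.

First, for every $N\ge2$ and $\lambda>0$, the ground state concurrence $C$ of any two atoms obeys
\begin{equation}\label{eq:R1}
NC\ge\frac{r\,\omega^2}{2(1+r)^3[\omega+(1+r)\omega_a]^2},\qquad m\zeta=1-(N-1)C<1 .
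\end{equation}
Thus the separable states of Ref.~\cite{RL} are never exact.
Second, for every $N\ge1$ and $\lambda>0$, in the ground state and in every Gibbs state,
\begin{equation}\label{eq:R2}
f^2+\zeta^2>1,\qquad \zeta>\omega_a/\Omega .
\end{equation}
Both inequalities are optimal. Every point of the unit square with $f^2+\zeta^2\ge1$ is a limit of ground state values, and the same statements hold for the Wineland parameter.
Third, the ground state is always unique and its gap $\varepsilon$ decreases strictly with $\lambda$. For every $N\ge1$ and $\lambda\le\lambda_c$,
\begin{equation}\label{eq:R3}
\max\left\{\sqrt{1-r},\tfrac13h^{1/3}\right\}\le\frac{\varepsilon}{\varepsilon_0}\le\sqrt2\left[1-r+(3h/2)^{2/3}\right]^{1/2},
\end{equation}
while $\varepsilon$ is exponentially small in $N$ for each $\lambda>\lambda_c$. All three results follow from enclosing the exact two-point functions between those of two pairs of coupled oscillators.

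\section{Arbitrary coupling, $\lambda>0$.}\label{sec:all}

Put $q=-(a+a^\dagger)/\sqrt{2\omega_f}$ and $p=-\sqrt{\omega_f/2}\,Y$. Let $b=(\omega q+ip)/\sqrt{2\omega}$, and let $n=J_z+N/2$ count the excited atoms. Up to additive constants, $H$ takes either of the forms
\begin{align}
H&=\tfrac12p^2+\tfrac12\omega^2q^2+\omega_aJ_z-\gamma qJ_x,\label{eq:Hq}\\
H&=\omega b^\dagger b+\omega_an-\frac{\gamma}{\sqrt{2\omega}}(b+b^\dagger)J_x,\label{eq:Hb}
\end{align}
with $\gamma>0$ and $N\gamma^2=2r\omega_a\omega^2$. In these variables $f=2\av{p^2}/\omega$. The spectrum is discrete and the eigenfunctions are Schwartz functions of $q$, which justifies the use of the commutators
\begin{equation}\label{eq:comm}
\begin{aligned}
{}[H,q]&=-ip, & [H,[H,q]]&=\omega^2q-\gamma J_x,\\
[H,J_x]&=i\omega_aJ_y,\quad & [H,[H,J_x]]&=\omega_a^2J_x+\gamma\omega_aqJ_z .
\end{aligned}
\end{equation}

By the Fock basis we mean the products of number states of $b$ with atomic states $|g\rangle$, $|e\rangle$. There the off-diagonal elements of $H$ are nonpositive and connect all states of equal parity $(-1)^{b^\dagger b+n}$. By the Perron--Frobenius theorem each parity sector has a unique lowest state, with strictly positive components in that sector. We call these states $\psi$ (even) and $\phi$ (odd). They are symmetric under permutations of the atoms and analytic in $\gamma$. In the basis where $q$ and all $\sigma_x^{(i)}$ are diagonal, $e^{-sH}$ has a strictly positive kernel, given by the Feynman--Kac integral of a ferromagnet. As in Ref.~\cite{HH}, the ground state is therefore unique and even, so it is $\psi$. Let $E$ be its energy, $K=H-E$, and $K\phi=\varepsilon\phi$.

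A standard argument \cite{FKG} shows that $\varepsilon$ is the full gap. Let $Z=q+J_x$, and let $F$ be a real, bounded Lipschitz function of $q$ and the $\sigma_x^{(i)}$. For large $c$ both $cZ\pm F$ are increasing, so by the FKG inequality they are positively correlated. This reads $\av{Fe^{-sK}F}-\av F^2\le c^2\av{Ze^{-sK}Z}=O(e^{-s\varepsilon})$, and the vectors $F\psi$ span a dense set.

We need one correlation inequality, which we derive by Ginibre's duplication method in its spin-$\frac12$ form \cite{Ginibre}. Take two copies of the system and write $A^{[\pm]}=A\otimes1\pm1\otimes A$. For the fields use the number states of $b^{[\pm]}/\sqrt2$, and for each atom and its copy use
\begin{equation}
e_{1,2}=(|gg\rangle\pm|ee\rangle)/\sqrt2,\qquad e_{3,4}=(|eg\rangle\pm|ge\rangle)/\sqrt2 .
\end{equation}
The operators $\sigma_x^{[+]}$, $\sigma_x^{[-]}$, $-\sigma_z^{[+]}$ and $\sigma_z^{[-]}$ exchange $e_1\leftrightarrow e_3$, $e_2\leftrightarrow e_4$, $e_1\leftrightarrow e_2$ and $e_3\leftrightarrow e_4$, respectively, with coefficient $2$, and annihilate the other two vectors. Hence $q^{[\pm]}$, $J_x^{[\pm]}$, $-J_z^{[+]}$ and $J_z^{[-]}$ have nonnegative matrix elements. So do $(qJ_x)^{[\pm]}=\frac12(q^{[+]}J_x^{[\pm]}+q^{[-]}J_x^{[\mp]})$ and, consequently, $e^{-sH^{[+]}}$.

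Applying this semigroup to the doubled Fock vacuum and letting $s\to\infty$ shows that $\Psi=\psi\otimes\psi$ has nonnegative components. Applying it to $q^{[\pm]}\Psi$ shows the same for $\Phi_\pm=\phi\otimes\psi\pm\psi\otimes\phi$, because $Q=\av{\phi|q|\psi}>0$. Therefore
\begin{align}
0&\le\tfrac12\av{\Phi_+|q^{[-]}J_z^{[-]}|\Psi}=\av{\phi|qJ_z|\psi}+\tfrac12NmQ,\label{eq:Gin}\\
0&\le\tfrac12\av{\Phi_-|(qJ_x)^{[-]}|\Phi_+}=\av{\phi|qJ_x|\phi}-\av{qJ_x}=-d\varepsilon/d\gamma .\label{eq:mono}
\end{align}

With $X=\av{\phi|J_x|\psi}>0$, Eq.~\eqref{eq:comm} gives
\begin{equation}\label{eq:QX}
(\omega^2-\varepsilon^2)Q=\gamma X,\qquad(\omega_a^2-\varepsilon^2)X=-\gamma\omega_a\av{\phi|qJ_z|\psi},
\end{equation}
and also $(\omega_a-\varepsilon)X=\omega_a\av{\phi|J_-|\psi}>0$. Thus $\varepsilon$ is smaller than $\min(\omega,\omega_a)$, its value at $\gamma=0$. Being analytic, it decreases strictly by Eq.~\eqref{eq:mono}. It is convenient to replace $\varepsilon$ by the number $\tau\in(0,1)$ defined by
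\begin{equation}\label{eq:tau}
1-\tau^2=\Big(1-\frac{\varepsilon^2}{\omega^2}\Big)\Big(1-\frac{\varepsilon^2}{\omega_a^2}\Big),
\qquad\text{so that}\qquad \tau\le\frac{\varepsilon}{\varepsilon_0}\le\sqrt2\,\tau .
\end{equation}
Multiplying the two relations \eqref{eq:QX} and using Eq.~\eqref{eq:Gin}, we find
\begin{equation}\label{eq:key}
1-\tau^2=r\left[1-\frac{2\av{\phi|qn|\psi}}{NQ}\right]\le rm\equiv\rho .
\end{equation}
In particular $0<m\le1$.

We now combine Eq.~\eqref{eq:key} with sum rules, in the spirit of Refs.~\cite{FB}. The odd vectors
\begin{equation}
u=(2K)^{1/2}q\psi,\qquad v=\Big(\frac{4K}{N\omega_am}\Big)^{1/2}J_x\psi
\end{equation}
are orthonormal, because $2\av{AKB}=\av{[A,[H,B]]}$ for real symmetric $A$ and $B$. By Eq.~\eqref{eq:comm},
\begin{equation}\label{eq:Ku}
K^2u=\omega^2u-\omega\omega_a\sqrt\rho\,v .
\end{equation}
Write $[A]$ for the $2\times2$ matrix of an operator $A$ between $u$ and $v$. The same commutators give
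\begin{gather}
[K]_{11}=\omega f,\qquad [K]_{22}=\omega_a\zeta,\qquad [K^2]_{22}=\omega_a^2(1+w),\label{eq:mom}\\
w\equiv\frac{2\gamma\av{qJ_x}}{N\omega_am}=\frac{\omega\sqrt\rho}{Nm}[K^{-1}]_{12}.\label{eq:wdef}
\end{gather}
The first two identities are of the kind used in Refs.~\cite{Brorsen,KMG}. The third follows from $[J_y,[H,J_y]]=-\omega_aJ_z+\gamma qJ_x$.

The comparison oscillators have the squared frequency matrix
\begin{equation}\label{eq:M}
M(t)=\begin{pmatrix}\omega^2&-\omega\omega_a\sqrt\rho\\-\omega\omega_a\sqrt\rho&\omega_a^2(\rho+t^2)\end{pmatrix},
\qquad M(t)^{1/2}=\frac{M(t)+\omega\omega_at}{T(t)},
\end{equation}
where $t\ge0$ and $T(t)=\mathrm{tr}\,M(t)^{1/2}=[(\omega+\omega_at)^2+\rho\omega_a^2]^{1/2}$. Since $[K^2]$ is positive definite,
\begin{equation}
[K^2]=M(t_+),\qquad t_+^2=1+w-\rho>0 .
\end{equation}

Let $G(\nu)=[(\nu^2+K^2)^{-1}]$. Minimization with Lagrange multipliers gives, for $x\in\mathbb R^2$,
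\begin{equation}\label{eq:var}
x^{T}\big(G(\nu)^{-1}-\nu^2\big)x=\min_\chi\left\{\|K\chi\|^2+\nu^2(\|\chi\|^2-|x|^2)\right\},
\end{equation}
where $\chi$ runs over the odd vectors with $\av{u|\chi}=x_1$ and $\av{v|\chi}=x_2$. As $\|\chi\|\ge|x|$, the matrix $G^{-1}-\nu^2$ is nondecreasing in $\nu\ge0$ and is at least $\varepsilon^2$. The choice $\chi=x_1u+x_2v$ shows that it is at most $M(t_+)$. By Eq.~\eqref{eq:Ku} its first column is that of $M$, so it equals $M(t_\nu)$ for some $t_\nu\le t_+$. The condition $\det(M(t_\nu)-\varepsilon^2)\ge0$, followed by Eq.~\eqref{eq:key}, gives
\[
t_\nu^2\ge\frac{\varepsilon^2}{\omega_a^2}+\frac{\rho\,\varepsilon^2}{\omega^2-\varepsilon^2}\ge\frac{\varepsilon^2}{\omega_a^2}+\Big(1-\frac{\varepsilon^2}{\omega_a^2}\Big)\frac{\varepsilon^2}{\omega^2}=\tau^2 .
\]
We have obtained the enclosure
\begin{equation}\label{eq:G}
G(\nu)=\big(\nu^2+M(t_\nu)\big)^{-1},\qquad\tau\le t_\nu\le t_+ .
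\end{equation}

Every entry of $(\nu^2+M(t))^{-1}$ decreases with $t$. Integration with $k^{-1}=\frac2\pi\int_0^\infty\frac{d\nu}{\nu^2+k^2}$ and $k=\frac2\pi\int_0^\infty(1-\frac{\nu^2}{\nu^2+k^2})d\nu$ thus gives, entry by entry,
\begin{equation}\label{eq:sand}
M(\tau)^{1/2}\le[K]\le M(t_+)^{1/2},\qquad M(t_+)^{-1/2}\le[K^{-1}]\le M(\tau)^{-1/2}.
\end{equation}
We have $(M(t)^{-1/2})_{12}=\sqrt\rho/(tT(t))$, and $T(\tau)\ge\Omega$ by Eq.~\eqref{eq:key}. Hence
\begin{equation}\label{eq:w}
\frac{rh\,\Omega}{t_+T(t_+)}\le w\le\frac{rh}{\tau}.
\end{equation}

The finite length of each spin closes these inequalities. For one atom the moments $\av{\sigma_xK^k\sigma_x}$ with $k=1,2,3$ are $\omega_am$, $\omega_a^2$ and $\omega_a^2\av{\sigma_yH\sigma_y-H}=\omega_a^3m(1+w)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mw}
m^2(1+w)\ge1,\qquad\text{hence}\qquad1-m\le w/2 .
\end{equation}
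Therefore, at every coupling,
\begin{equation}\label{eq:cubic}
1-r\le\tau^2\le t_+^2\le1-r+\Big(1+\frac r2\Big)w\le1-r+\frac{r(r+2)h}{2\tau}.
\end{equation}

\section{Weak and critical coupling regime, $\lambda\le\lambda_c$.}\label{sec:weak}

For $r\le1$, Eq.~\eqref{eq:cubic} implies $\tau^2\le1-r+(3h/2)^{2/3}$, as one sees by treating separately $\tau$ above and below $(3h/2)^{1/3}$. To complete Eq.~\eqref{eq:R3} we show that $\tau>h^{1/3}/3$. Small and large $h$ require different arguments.

For small $h$ we use the fact that a soft mode must excite the atoms. The vector $y=v+(\omega_a\sqrt\rho/\omega)u$ satisfies $\|y\|\le\Omega/\omega=1/(Nh)$ and $\|Ky\|=\omega_at_+$. Hence
\[
\av{y|(\omega_a-K)|v}\ge\omega_a(1-t_+),\qquad\av{y|K|y}\le\omega_at_+/(Nh).
\]
On the other hand $(\omega_a-K)J_x\psi=\omega_aJ_-\psi$, so that
\[
\av{y|(\omega_a-K)|v}^2\le\frac{4\omega_a}{Nm}\av{y|K|y}\av{J_+J_-}.
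\]
Since $\av{J_+J_-}\le N\av n=N^2(1-m)/2$, we conclude that
\begin{equation}\label{eq:depl}
1-m\ge\frac{mh(1-t_+)^2}{2t_+}\qquad\text{whenever }t_+\le1 .
\end{equation}

Let $h\le1/125$ and suppose that the claim fails. As $\tau\to1$ for $r\to0$, there is then an $r\le1$ with $\tau=h^{1/3}/3$. At that point Eqs.~\eqref{eq:key} and \eqref{eq:w} give $1-m\le\tau^2=h^{2/3}/9\le1/225$ and $t_+^2\le\tau^2+h/\tau=\frac{28}9h^{2/3}$. Thus $t_+\le1.764\,h^{1/3}\le0.353$. Equation~\eqref{eq:depl} now gives $1-m\ge0.118\,h^{2/3}>h^{2/3}/9$, a contradiction.

For large $h$ we use the Fock basis, with the zero of energy of Eq.~\eqref{eq:Hb}. The Hellmann--Feynman theorem and Eqs.~\eqref{eq:w} and \eqref{eq:cubic} give
\[
-\frac{dE}{dr}=\frac{N\omega_amw}{4r}\le\frac{\varepsilon_0}{4\sqrt{1-r}},
\]
so $E\ge-\varepsilon_0/2$. Put $W=\omega+\omega_a+\varepsilon_0/2\le(\sqrt2+\frac14)\Omega<\frac53\Omega$.

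Let $\chi$ be $\psi$ or $\phi$. Write its eigenvalue equation at a basis state with $k+1$ field quanta and an atomic configuration $\alpha$ with $n\ge1$, and drop the nonnegative terms that come from $k+2$ quanta:
\[
n(k+1)W\chi(k+1,\alpha)\ge\Big[\omega(k+1)+\omega_an+\frac{\varepsilon_0}2\Big]\chi(k+1,\alpha)\ge\gamma\sqrt{\frac{k+1}{2\omega}}\,(J_x\chi)(k,\alpha).
\]
Since $J_+\chi$ vanishes at $n=0$, we get $nb\chi\ge\gamma J_+\chi/(2W\sqrt{2\omega})$ in every component. Applying this to both states and using Eq.~\eqref{eq:QX},
\[
\av{\phi|qn|\psi}=\frac{\av{\phi|nb|\psi}+\av{\psi|nb|\phi}}{\sqrt{2\omega}}\ge\frac{\gamma X}{2\omega W}=\frac{(\omega^2-\varepsilon^2)Q}{2\omega W}\ge\frac{\omega(1-\tau^2)Q}{2W}.
\]
Equation~\eqref{eq:key} then yields $1-\tau^2\le1-\frac35h(1-\tau^2)$, that is, $\tau^2\ge3h/(5+3h)$. This exceeds $h^{2/3}/9$ for $1/125\le h\le1$, because the concave function $27h^{1/3}-5-3h$ is positive at both ends of the interval. Together with Eq.~\eqref{eq:tau}, this proves Eq.~\eqref{eq:R3}.

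The lower bound on $\tau$ makes the enclosure explicit. For all $r\le1$,
\begin{equation}\label{eq:expl}
w\le3h^{2/3},\qquad1-m\le\tfrac32h^{2/3},\qquad1-r\le\tau^2\le t_+^2\le1-r+\tfrac92h^{2/3}.
\end{equation}
In particular, as $N\to\infty$ at fixed frequencies, $[K]$ converges to $M^{1/2}$ evaluated at $\rho=r$ and $t^2=1-r$, which is the Holstein--Primakoff result.

At $r=1$ and small $h$ the constants improve. Equations~\eqref{eq:key}, \eqref{eq:w} and \eqref{eq:depl} give $w\ge h/t_+$ and $w^2\le h^2/(1-m)\le2ht_+$, up to factors $1+O(h^{1/3})$. Since $t_+^2\le3w/2$, we have $\frac23h^2\le w^3\le6h^2$ with the same accuracy. The virial identity
\begin{equation}\label{eq:vir}
\omega^2\av{q^2}=\av{p^2}+\tfrac12N\omega_amw
\end{equation}
gives $\av{b^\dagger b}=\omega_amw/(4\Omega h)-(1-f)/2$, where $0<f<1$ by Eq.~\eqref{eq:sand}. In the Rabi limit, $N=1$, $\kappa=0$ and $\omega_a/\omega\to\infty$, the coefficient of $(\omega_a/\omega)^{1/3}$ in the photon number therefore lies between $\frac14(2/3)^{1/3}\approx0.218$ and $\frac146^{1/3}\approx0.454$. The corresponding bounds of Ref.~\cite{UFV} are $0.146$ and $0.655$.

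\section{Strong coupling regime, $\lambda>\lambda_c$.}

From $1+w>rm$ and Eq.~\eqref{eq:mw} we get $(1+w)^{3/2}>r$. Hence $mw\ge w/\sqrt{1+w}>r^{1/3}-r^{-1/3}$, and Eq.~\eqref{eq:vir} gives
\begin{equation}\label{eq:order}
\omega^2\av{q^2}>\tfrac12N\omega_a\big(r^{1/3}-r^{-1/3}\big).
\end{equation}
The field is thus macroscopic as soon as $\lambda>\lambda_c$.

To bound the gap, raise $\omega^2$ to $r\omega^2$ in Eq.~\eqref{eq:Hq} at fixed $\gamma$ and $\omega_a$, which makes the system critical. Integrating $dE/d(\omega^2)=\av{q^2}/2$ with Eq.~\eqref{eq:order} shows that the ground state energy rises by at least
\begin{equation}
U=\frac{N\omega_a}{4}\int_1^r\big(x^{1/3}-x^{-1/3}\big)\frac{dx}{x}=\frac34N\omega_a\big(r^{1/6}-r^{-1/6}\big)^2 .
\end{equation}
Therefore $K\ge U-\frac12(r-1)\omega^2q^2$, and an estimate of Agmon type \cite{Agmon} applies.

Put $z=\sqrt U|q|$ and $L=U/(\omega\sqrt{r-1})$, and assume $L>1$. For a real Lipschitz function $F(q)$ one has $\av{FKF}=\frac12\av{F'(q)^2}$. If $F$ vanishes for $z\ge L$, the bound on $K$ gives $\av{(dF/dz)^2-F^2}\ge0$. Choosing $F=\sinh(L-\max\{z,1\})$ for $z\le L$, we find for the ground state probabilities
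\[
P(z\le1)\sinh^2(L-1)\le P(z>1).
\]
The odd trial state $\mathrm{sgn}(q)\min\{z,1\}\psi$ has excitation energy at most $\frac U2P(z\le1)/P(z>1)$. Hence
\begin{equation}\label{eq:exp}
\varepsilon\le\frac{U}{2\sinh^2(L-1)},
\end{equation}
which is exponentially small in $N$ for every fixed $r>1$.

Closer to the critical point, Eq.~\eqref{eq:cubic} gives $\tau\le4h/(r-1)$ for $1<r\le2$. Together with Eq.~\eqref{eq:R3} and monotonicity, this shows that for small $h$ the ratio $\varepsilon/(\varepsilon_0h^{1/3})$ passes from large to small values exactly once. It does so in a window $|\lambda/\lambda_c-1|=O(h^{2/3})$, uniformly in the frequencies.

\section{Entanglement and squeezing in all regimes}

The pure state $\psi$ has $\av{qJ_x}>0=\av q\av{J_x}$, so the ensemble is always entangled with the field. We turn to two atoms, and put $c=-\av{\sigma_y^{(1)}\sigma_y^{(2)}}$. Consider the imaginary time correlations
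\begin{equation}
\Gamma(s)=\begin{pmatrix}\av{qe^{-|s|K}q}&\av{qe^{-|s|K}\sigma_x^{(1)}}\\\av{qe^{-|s|K}\sigma_x^{(1)}}&\av{\sigma_x^{(1)}e^{-|s|K}\sigma_x^{(2)}}\end{pmatrix}.
\end{equation}
Although its last entry involves two different atoms, $\Gamma$ is a positive definite function of $s$. To see this, use the Feynman--Kac measure on a long time interval, with the Fock vacuum at both ends. Given the path of $q$, the paths of the $\sigma_x^{(i)}$ are independent and identically distributed. For real sums $A=\sum_k\alpha_kq(s_k)$ and $B_i=\sum_k\beta_k\sigma_x^{(i)}(s_k)$ it follows that
\[
\mathbb E\big[(A+B_1)(A+B_2)\big]=\mathbb E\big[(A+\mathbb E[B_1|q])^2\big]\ge0 .
\]
As the interval grows, the left side tends to the quadratic form of $\Gamma(s_k-s_l)$. By Bochner's theorem the Fourier transform $\hat\Gamma(\nu)=\int e^{i\nu s}\Gamma(s)\,ds$ is positive semidefinite.

The transform of $e^{-|s|K}$ is $2K/(\nu^2+K^2)$, so $\hat\Gamma_{11}=G_{11}$ and $\hat\Gamma_{12}=(2\omega_am/N)^{1/2}G_{12}$. The ratio $G_{12}^2/G_{11}$ decreases with $t_\nu$. With $D_+=\omega_a^2(1+w)$, Eq.~\eqref{eq:G} therefore gives
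\[
\hat\Gamma_{22}\ge\frac{2\omega_am}{N}\frac{G_{12}^2}{G_{11}}\ge\frac{2\omega_am}{N}\left[\big(\nu^2+M(t_+)\big)^{-1}_{22}-\frac1{\nu^2+D_+}\right].
\]
Now $\av{\sigma_x^{(1)}K\sigma_x^{(2)}}=0$, since the double commutator vanishes, and $\av{\sigma_x^{(1)}K^2\sigma_x^{(2)}}=-\omega_a^2c$. These relations imply $\frac1\pi\int_0^\infty\nu^2\hat\Gamma_{22}\,d\nu=\omega_a^2c$. Integrating, and then using Eqs.~\eqref{eq:M} and \eqref{eq:mw},
\begin{equation}\label{eq:c}
Nc\ge\frac m{\omega_a}\Big[\sqrt{D_+}-\big(M(t_+)^{1/2}\big)_{22}\Big]\ge1-\sqrt{1-\frac{\rho\,\omega^2}{(1+w)T(t_+)^2}}\;>0 .
\end{equation}

It remains to eliminate $m$ and $w$. Equation~\eqref{eq:sand} gives $[K]_{12}<0$, which by Eq.~\eqref{eq:comm} means $\omega^2\av{qJ_x}<\gamma\av{J_x^2}\le\gamma N^2/4$, or $mw<r$. Equation~\eqref{eq:mw} then yields $1\le m(1+r)$. Consequently
\[
\rho\ge\frac r{1+r},\qquad1+w\le(1+r)^2,\qquad T(t_+)\le\omega+\sqrt{D_+}\le\omega+(1+r)\omega_a .
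\]
With $1-\sqrt{1-x}\ge x/2$, Eq.~\eqref{eq:c} becomes the bound in Eq.~\eqref{eq:R1}, with $c$ in place of $C$.

The two quantities are equal, as in Ref.~\cite{WS}. By parity and permutation symmetry, the only off-diagonal elements of the two-atom density matrix $\varrho$ are $\varrho_{gg,ee}=x$ and $\varrho_{ge,eg}=y$, and $y$ also equals $\varrho_{ge,ge}$ and $\varrho_{eg,eg}$. Thus $c=2(x-y)$, and $c>0$ implies $y<x\le(\varrho_{gg,gg}\varrho_{ee,ee})^{1/2}$. Wootters' formula \cite{Wootters} gives
\[
C=2\max\big\{0,\,x-y,\,y-(\varrho_{gg,gg}\varrho_{ee,ee})^{1/2}\big\}=c .
\]
Finally $m\zeta=4\av{J_y^2}/N=1-(N-1)c$, which completes Eq.~\eqref{eq:R1}.

The bound is exact to leading order at weak coupling, where second order perturbation theory gives $NC=r\omega^2/[2(\omega+\omega_a)^2]+O(r^2)$. Its tail $\omega^2/(2\omega_a^2r^4)$ at strong coupling is that of the Holstein--Primakoff theory of the infinite ensemble. For the field, the same estimates and Eq.~\eqref{eq:sand} give
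\begin{equation}
1-f^2\ge\frac{r\,\omega_a^2}{(1+r)[\omega+(1+r)\omega_a]^2},
\end{equation}
a quantitative form of Brorsen's inequality $f<1$ \cite{Brorsen}.

The variances of $Y$ and $J_y$ are thus both reduced at every coupling. We now limit their joint reduction. The two operators commute, so no uncertainty relation between them does this. We use only that
\begin{equation}\label{eq:input}
\omega f\ge S_{11},\quad\omega_a\zeta\ge S_{22},\quad S=M(t)^{1/2},\quad\text{for some }t>0\text{ with }\rho+t^2\ge1 .
\end{equation}
In the ground state this holds with $t=\tau$, by Eqs.~\eqref{eq:key} and \eqref{eq:sand}. Put $D=\omega_a^2(\rho+t^2)\ge\omega_a^2$. Then $S_{11}^2+S_{12}^2=\omega^2$, $S_{22}^2+S_{12}^2=D$ and $S_{12}^2=\rho\omega^2\omega_a^2/T^2$, where $T^2=\omega^2+D+2\omega\omega_at$. Since $\zeta^2\ge S_{22}^2/D$,
\begin{equation}\label{eq:trade}
1-f^2\le\frac{\rho\,\omega_a^2}{T^2}<\frac D{\omega^2+D},\qquad
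1-\zeta^2\le\frac{\rho}{\rho+t^2}\frac{\omega^2}{T^2}<\frac{\omega^2}{\omega^2+D}.
\end{equation}
The sum of these inequalities is the first part of Eq.~\eqref{eq:R2}. The second inequality and $D\ge\omega_a^2$ give the other part. For $r\le1$ we have in addition $\rho\le r$ and $T^2\ge\Omega^2+2\omega\omega_a\sqrt{1-r}$. Equation~\eqref{eq:trade} then shows that neither $f$ nor $\zeta$ can fall below its ground state value at $N=\infty$.

To see that Eq.~\eqref{eq:R2} is optimal, take $f_0,\zeta_0\in(0,1)$ with $f_0^2+\zeta_0^2\ge1$. Choose the frequencies so that $\omega\sqrt{1-f_0^2}=\omega_a\sqrt{1-\zeta_0^2}\equiv d$, and put
\[
S_0=\begin{pmatrix}\omega f_0&-d\\-d&\omega_a\zeta_0\end{pmatrix}.
\]
The condition $f_0^2+\zeta_0^2\ge1$ says that $S_0$ is positive semidefinite. Its square has diagonal entries $\omega^2$ and $\omega_a^2$, and off-diagonal entry $-\omega\omega_a\sqrt r$ for some $0<r\le1$. At that coupling Sec.~\ref{sec:weak} gives $[K]\to S_0$ and $m\to1$ as $N\to\infty$. Hence $f\to f_0$, while $\zeta$ and $\zeta/m$ both tend to $\zeta_0$. The circle $f_0^2+\zeta_0^2=1$ corresponds to $r=1$, where $(f_0,\zeta_0)=(\omega,\omega_a)/\Omega$.

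The approach to the circle follows by expanding Eq.~\eqref{eq:sand} with Eq.~\eqref{eq:expl} and $\tau>h^{1/3}/3$. At $\lambda=\lambda_c$ it gives
\begin{equation}
(N-1)C=1-\frac{\omega_a}{\Omega}-\theta\,\frac{\omega^3}{\Omega^3}h^{1/3}+O(h^{2/3}),\qquad\frac13\le\theta\le\frac3{\sqrt2},
\end{equation}
with the exponent predicted in Ref.~\cite{VD}.

Lastly, we verify Eq.~\eqref{eq:input} in the Gibbs state at inverse temperature $\beta$, all averages now being thermal. Take a real eigenbasis with energies $E_k$ and weights $\pi_k$. To a real symmetric operator $A$ associate the vector
\[
\tilde A(k,l)=[2(\pi_k-\pi_l)(E_l-E_k)]^{1/2}A_{kl},\qquad E_l>E_k,
\]
and let $K$ be multiplication by $E_l-E_k$. Then $\av{\tilde A|\tilde B}=\av{[A,[H,B]]}$. In particular $N\omega_am/2=\|\tilde J_x\|^2>0$. The vectors $u=\tilde q$ and $v=\tilde J_x/\|\tilde J_x\|$ are orthonormal and obey Eq.~\eqref{eq:Ku}. Since $\pi_k-\pi_l\le\pi_k+\pi_l$, we have $\omega f\ge[K]_{11}$ and $\omega_a\zeta\ge[K]_{22}$.

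Let $(A,B)=\int_0^\beta\av{e^{sH}Ae^{-sH}B}\,ds$. Its spectral expansion gives $\av{\tilde A|K^{-2}|\tilde A}\le(A,A)<\infty$. Equation~\eqref{eq:var} therefore again yields $G^{-1}=\nu^2+M(t_\nu)$, with $t_\nu\ge t_0>0$ and
\[
\frac1{\omega_a^2t_0^2}=[K^{-2}]_{22}\le\frac{2(J_x,J_x)}{N\omega_am}.
\]
As before, $[K]\ge M(t_0)^{1/2}$ entry by entry. The identity $([H,A],B)=\av{[B,A]}$ and Eq.~\eqref{eq:comm} give
\[
\omega^2(q,J_x)=\gamma(J_x,J_x),\qquad\omega_a^2(J_x,J_x)+\gamma\omega_a(qJ_z,J_x)=\tfrac12N\omega_am .
\]
In the duplicated system, $e^{-(\beta-s)H^{[+]}}q^{[-]}J_z^{[-]}e^{-sH^{[+]}}J_x^{[+]}$ has nonnegative elements and hence a nonnegative trace. Odd operators have zero mean, so this says that $(qJ_z,J_x)\ge-\frac12Nm\,(q,J_x)$. It follows that $\omega_a^2(1-\rho)(J_x,J_x)\le N\omega_am/2$, and so $t_0^2\ge1-\rho$. Equation~\eqref{eq:input} holds with $t=t_0$, and Eq.~\eqref{eq:R2} is proved at every temperature.

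\section{Conclusion}

For finite $N$, the Dicke Hamiltonian with counter-rotating and quadratic field terms has no ground state crossing and no separable phase. The two transitions of Ref.~\cite{RL} are replaced by one crossover at $\lambda_c$, governed by $h=\omega/(N\Omega)$ whether $h$ is made small by many atoms or by a slow field. Pairwise entanglement and reduced field and spin variances persist at all couplings.

The coexistence of squeezed light and squeezed atoms has an exact boundary, the circle $f^2+\zeta^2=1$, which is traced by the critical points of the infinite ensemble. In equilibrium the coupling cannot lower both $f$ and $\zeta$ to $1/\sqrt2$, about $1.5$~dB. The pump moves the optimum along the circle, and the infimum of the Wineland parameter over all sizes, couplings and temperatures is $\omega_a/[\omega_a^2+\omega_f(\omega_f+4\kappa)]^{1/2}$.

Two questions remain open. We have not proved Eq.~\eqref{eq:R2} for the smaller Kitagawa--Ueda parameter $m\zeta$, and Eq.~\eqref{eq:exp} is only an upper bound, whose rate we do not expect to be optimal.

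\end{document}
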